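\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\fC}{\mathfrak C}
\newcommand{\An}{\mathbb A}
\newcommand{\eps}{\varepsilon}
\newcommand{\bn}{\overline\nabla}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}

\title{The optimal power for the multiplicative stochastic wave equation\\
in the pathwise subcritical regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We solve the defocusing wave equation with a renormalised potential of regularity
$\kappa-2$, $0<\kappa\le\frac12$, globally in space and time, for all data of locally
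finite energy and with unit speed of propagation. In three dimensions the power of the
nonlinearity may go up to $\min\{3+4\kappa,3/(1-\kappa)\}$. We construct potentials for
which the well-posedness estimates fail beyond this threshold.
\end{abstract}

\section{Introduction}

We ask for which powers $p$ one can solve, pathwise and globally, the formal equation
\begin{equation}\label{eq:main}
 \partial_t^2u-\Delta u-u\,\xi=-|u|^{p-1}u\quad\text{on }\R_+\times\R^d,
 \qquad (u,\partial_tu)|_{t=0}=(u_0,u_1).
\end{equation}
Here $d=2,3$, $u$ is real, and $\xi$ is a time-independent noise of local regularity
$\kappa-2$ with $0<\kappa\le\frac12$. White noise on $\R^3$ has this regularity for
every $\kappa<\frac12$, and $\kappa>0$ is the subcriticality condition for singular
SPDEs. The operator $\Delta+\xi$ stands for the renormalised Anderson Hamiltonian $H$
of \cite{AC,GUZ,Labbe,MvZ}, whose form domain is locally $e^WH^1$ for some
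$W\in C^\kappa$.

For white noise and $p=3$, the equation was solved on the torus by Gubinelli, Ugurcan
and Zachhuber \cite{GUZ}. Our starting point is the work of Zachhuber \cite{Z}, who
showed that solutions propagate with speed at most $2$ and deduced global
well-posedness of the cubic equation on $\R^d$ for data in $e^WH^1\times L^2$. In three
dimensions that argument rests on $H^1\subset L^6$, so it stops at $p=3$.

Call $p>1$ \emph{admissible} if $d=2$, or if $d=3$ and
\begin{equation}\label{eq:adm}
 p\le 3+4\kappa\quad\text{when }\tfrac14<\kappa\le\tfrac12,\qquad\qquad
 p<\frac3{1-\kappa}\quad\text{when }0<\kappa\le\tfrac14 .
\end{equation}
Theorem~\ref{thm:main} gives global well-posedness, with speed of propagation $1$, for
all admissible $p$ and all data in $e^WH^1_{\rm loc}\times L^2_{\rm loc}$. Neither the
data nor the noise is restricted at infinity. In particular we obtain every $p<5$ for
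white noise on $\R^3$, the energy-critical power $p=5$ for $\kappa=\frac12$, and powers
above the cubic one for every $\kappa>0$. Theorem~\ref{thm:sharp} shows that, for each
$\kappa<\frac12$, the statement of Theorem~\ref{thm:main} is false above the threshold
in \eqref{eq:adm}. Remark~\ref{rem:limits} describes what this leaves undecided.

The main tool is a sharp Strichartz estimate. At frequency $N$ the noise is a
perturbation of relative size $\eps=N^{-\kappa}$. Duhamel's formula allows one to
neglect it for $\eps^{-1}$ periods, which leads only to the exponent $3+2\kappa$. We
show that the free estimates in fact survive for $\eps^{-2}$ periods. This square-root
cancellation uses no randomness. It comes from the flux term in the local energy
identity, which is the identity behind finite speed of propagation. The flux shows that
the scattered part of a wave correlates weakly with every pulse carried by a light
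cone, and decoupling turns this information into an $L^q$ bound.

Several other works are related. Ugurcan \cite{U} treated the wave equation with white
noise on $\R^2$ and observed that all powers are allowed there. Mouzard and Zachhuber
proved Strichartz estimates with loss for the white noise wave equation on surfaces
\cite{MZ1}, and for the Schr\"odinger equation on $\R^d$, $d\le3$ \cite{MZ2}. As in
\cite{BGT} and in those papers, we sum estimates over short time intervals.
Square-root cancellation was obtained for random Schr\"odinger operators by Black,
Drogin and Hern\'andez \cite{BDH}. A deterministic counterpart underlies Denisov's
results on slowly decaying potentials in divergence form \cite{D}.

\smallskip
We write $\|\cdot\|_r$ for the $L^r$ norm and $|D|=\sqrt{-\Delta}$. The Fourier variable
is $k$, and $\An_c=\{c^{-1}\le|k|\le c\}$. We put $\vec v=(v,\partial_tv)$ and
$\E=H^1\times L^2$. For a ball $B=B(x_0,R)$, the space $\E(B)$ is defined in the same
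way, and
\[
 \fC_B=\{t\ge0,\ |x-x_0|<R-t\},\qquad
 \|v\|_{\fC_B}=\|1_{\fC_B}(v,\nabla v,\partial_tv)\|_{L^\infty_tL^2_x}
 +\|1_{\fC_B}v\|_{L^p_tL^{2p}_x}.
\]
For functions defined only up to time $T$, the cone is cut off at $T$.

Section~\ref{sec:noise} specifies the noises and reduces $H$ locally to a weighted
Laplacian. Section~\ref{sec:speed} contains the local energy identity and
Section~\ref{sec:str} the Strichartz estimates. We solve a truncated equation in
Section~\ref{sec:trunc} and construct trapping potentials in Section~\ref{sec:trap}.
The two main theorems follow in Section~\ref{sec:final}. An estimate for free waves is
proved in the appendix.

\section{The exponential transform and the class of noises}\label{sec:noise}

For smooth $\xi$ and $W$, integration by parts shows that $H=\Delta+\xi$ satisfies
\begin{equation}\label{eq:form}
 (He^Wv,e^W\phi)=-\int e^{2W}\nabla v\cdot\nabla\phi+(Y,v\phi)
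\end{equation}
with $Y=e^{2W}(\xi+\Delta W+|\nabla W|^2)$. The method of \cite{HL,GUZ} chooses $W$ so
that, after renormalisation, $Y$ has regularity above $-1$. We take the outcome of that
construction as our hypothesis.

\begin{definition}
A \emph{noise of order} $\kappa\in(0,\frac12]$ is a real pair $(W,Y)$ with
$W\in C^\kappa_{\rm loc}(\R^d)$ and $Y\in\mathcal C^{-1+\gamma}_{\rm loc}(\R^d)$ for
some $\gamma\in(0,1)$. The latter means that $Y$ is locally the divergence of a
$C^\gamma$ vector field. The operator $H$ is defined by \eqref{eq:form} for
$v\in H^1_{\rm loc}$ and compactly supported $\phi\in H^1$.
\end{definition}

For white noise in $d=2,3$, the pair denoted $(W_>,e^{2W_>}Z)$ in \cite[Section 2]{Z}
is almost surely a noise of every order $\kappa<\frac12$. Matsuda and van Zuijlen
\cite{MvZ} construct forms of this type on bounded domains throughout the subcritical
regime, assuming convergence of the renormalised stochastic objects. All our arguments
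are local and deterministic.

\begin{definition}
A function $u=e^Wv$ with $\vec v\in C(I;H^1_{\rm loc}\times L^2_{\rm loc})$ is a
\emph{weak solution} of \eqref{eq:main} if
\[
 \frac{d^2}{dt^2}\int e^{2W}v\phi=(He^Wv,e^W\phi)-\int e^{(p+1)W}|v|^{p-1}v\,\phi
\]
as distributions in $t$, for every compactly supported $\phi\in H^1$. It is a
\emph{solution} if also $v\in L^p_{\rm loc}(I;L^{2p}_{\rm loc})$.
\end{definition}

The last condition is automatic if $d=2$ or $p\le3$, so for the cubic equation this is
the notion used in \cite{Z}. One more exponential transform makes $Y$ bounded.

\begin{lemma}\label{lem:normal}
For every ball $B$ there are compactly supported $\tilde W\in C^\kappa(\R^d)$ and
$Z\in L^\infty(\R^d)$ such that $\tilde W-W\in C^1(\overline B)$, and such that $(W,Y)$
and $(\tilde W,e^{2\tilde W}Z)$ define the same operator in $B$.
\end{lemma}

\begin{proof}
Write $Y=\dv\mathbf G$ in $2B$ with $\mathbf G\in C^\gamma$. By Schauder theory
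\cite[Theorem 8.34]{GT}, the equation $\dv(e^{2W}\nabla\varphi+\mathbf G)=0$ has a
solution $\varphi\in C^1(\overline{2B})$. Then
$(Y,v\phi)=\int e^{2W}\nabla\varphi\cdot\nabla(v\phi)$ for $\phi$ supported in $B$.
Moreover,
\[
 \nabla v\cdot\nabla\phi-\nabla\varphi\cdot\nabla(v\phi)
 =e^{2\varphi}\nabla(e^{-\varphi}v)\cdot\nabla(e^{-\varphi}\phi)
 -|\nabla\varphi|^2v\phi .
\]
So we may take $\tilde W=W+\varphi$ and $Z=|\nabla\varphi|^2$, cut off outside $B$.
\end{proof}

We drop the tilde and put $a=e^{2W}$. Inside $B$, equation \eqref{eq:main} agrees with
the \emph{truncated equation}
\begin{equation}\label{eq:trunc}
 \partial_t^2v+A^2v=Zv-e^{(p-1)W}|v|^{p-1}v,\qquad A^2=-a^{-1}\dv(a\nabla\,\cdot\,).
\end{equation}
The operator $A\ge0$ is self-adjoint on $L^2(a\,dx)$ with domain $H^1$.

The heat kernel of $A^2$ has Gaussian upper bounds \cite{SC}, so the spectral multiplier
theorem of \cite{DOS} applies. We use two standard consequences, with constants
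depending on $W$ only through $\|W\|_\infty$. Let $f=\sum_{N=1,2,4,\dots}f_N$ be a
smooth dyadic decomposition in the spectrum of $A$, where $f_N=\chi(A/N)f$ for $N\ge2$
and $\chi$ is supported in $[\frac12,2]$. Then, for $2\le q\le r\le\infty$,
\begin{equation}\label{eq:LP}
 \|f_N\|_r\lesssim N^{\frac dq-\frac dr}\|f_N\|_q,\qquad\qquad
 \|f\|_r^2\lesssim\sum_N\|f_N\|_r^2\quad(r<\infty).
\end{equation}

\section{Unit speed of propagation and the flux through light cones}\label{sec:speed}

As in \cite{Z}, we multiply the energy density by a Lipschitz weight. After
Lemma~\ref{lem:normal} the density contains no distribution, and a weight moving at
speed exactly $1$ produces a perfect square. (A different route to unit speed for the
linear equation, due to Gubinelli, is sketched in \cite{Z}.) Keeping this square gives
a version of Alinhac's ghost weight estimate \cite{Al} for the derivatives tangent to
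the light cone,
\[
 \bn=\nabla+\mathbf n\,\partial_t,\qquad \mathbf n=\sgn(t)\,x/|x| .
\]

\begin{lemma}\label{lem:flux}
Let $W$ be bounded.
\begin{enumerate}
\item[(i)] Suppose that $\vec v\in C([0,T];\E(B))$ and that $\partial_t^2v+A^2v=F$
weakly in $B$, with $F\in L^1_tL^2(B)$. If $\vec v(0)=0$ in $B$ and $F=0$ in $\fC_B$,
then $v=0$ in $\fC_B$.
\item[(ii)] If $\vec v\in C(\R;\E)$ and $\partial_t^2v+A^2v=0$, then for every $L>0$
\begin{equation}\label{eq:flux}
 \iint\frac{|\bn v|^2}{1+L^{-2}(|x|-|t|)^2}\,dx\,dt\lesssim L\,\|\vec v(0)\|_\E^2 .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathbf e=|v_t|^2+|\nabla v|^2$, and let $\varphi(t,x)$ be Lipschitz with compact
support in $x$. Then
\[
 \frac d{dt}\int a\varphi\,\mathbf e=\int a\big(\varphi_t\mathbf e
 -2\operatorname{Re}\bar v_t\nabla\varphi\cdot\nabla v
 +2\varphi\operatorname{Re}\bar v_tF\big).
\]
To see this, mollify $v$ in time, which commutes with the equation, test with
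$\varphi\bar v_t\in H^1$, and pass to the limit. In case (ii) the same argument allows
any bounded Lipschitz $\varphi$. For $\varphi=\psi(t\mp|x|)$, the first two terms in the
bracket add up to
\[
 \psi'(t\mp|x|)\,\Big|\nabla v\pm\frac x{|x|}v_t\Big|^2 .
\]
For (i), with $B=B(0,R)$, take $\varphi=(R'-t-|x|)_+$ with $R'<R$. For (ii), take
$\psi(s)=\int_s^\infty(1+\sigma^2/L^2)^{-1}d\sigma\le\pi L$, with the upper sign for
$t>0$ and the lower sign for $t<0$.
\end{proof}

\section{Strichartz estimates}\label{sec:str}

In this section $d=3$. A \emph{free wave} is a function $e^{it|D|}f$ with $f\in L^2$.

\subsection{Testing against pulses on a light cone}

\begin{definition}
Let $R\ge1$. An \emph{$R$-atom} centred at the origin is a free wave
$\phi=e^{it|D|}\varphi$ such that $\hat\varphi$ is supported in $\An_{16}$ and
\[
 \|\hat\varphi\|_2+\|k\cdot\nabla\hat\varphi\|_2+R^{-1}\|\nabla^2\hat\varphi\|_2\le1 .
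\]
For a free wave $w$, let $\sigma_R(w)$ be the supremum of $|\int w\bar\phi\,dx|$ over
all space-time translates $\phi$ of such atoms. The integral does not depend on time.
\end{definition}

Interpolation gives $\|\nabla\hat\varphi\|_2\lesssim\sqrt R$. Hence smooth Fourier
multipliers map atoms to bounded multiples of atoms. If $\hat w$ is supported in
$\An_8$, then $\|w\|_\infty\lesssim\sigma_1(w)$.

On the Fourier side, $(|x|^2-t^2)\phi$ and $(t\nabla+x\partial_t)\phi$ are
\[
 -e^{it|k|}\Big(\Delta\hat\varphi+\frac{2it}{|k|}(k\cdot\nabla+1)\hat\varphi\Big)
 \qquad\text{and}\qquad -e^{it|k|}\nabla(|k|\hat\varphi).
\]
Their $L^2$ norms are $O(R+|t|)$ and $O(\sqrt R)$ respectively. Since
$t\bn=(t\nabla+x\partial_t)+(|t|-|x|)\frac x{|x|}\partial_t$, it follows that
\begin{equation}\label{eq:atom}
 \|(|x|-|t|)\phi(t)\|_2\lesssim1+\frac R{|t|},\qquad
 \|\bn\phi(t)\|_2\lesssim\frac{\sqrt R}{|t|}\qquad\text{for }|t|\ge\sqrt R .
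\end{equation}

When frequency $N$ is rescaled to frequency $1$, a bound on $\|W\|_{C^\kappa}$ becomes
\begin{equation}\label{eq:unit}
 \|W\|_\infty\lesssim1,\qquad |W(x)-W(x')|\lesssim\eps\quad\text{for }|x-x'|\le1,
\end{equation}
with $\eps=N^{-\kappa}$. Fix a mollifier $\varrho$ supported in the unit ball and put
$h=e^{W*\varrho}$. The square-root cancellation is estimate \eqref{eq:key} below.

\begin{lemma}\label{lem:key}
Assume \eqref{eq:unit} with $0<\eps\le1$. Let $v=e^{itA}f$, where $\|f\|_2\le1$ and $f$
has $A$-spectrum in $[\frac12,2]$. There is $w\in C(\R;L^2)$, with $\hat w(t)$
supported in $\An_8$, such that $w$ and the free waves $w^s(t)=e^{i(t-s)|D|}w(s)$ satisfy
\begin{gather}
 \|hv-w\|_{L^\infty H^1}\lesssim\eps,\qquad
 \|w^s-w^{s'}\|_{L^\infty L^2}\lesssim\eps|s-s'|,\label{eq:easy}\\
 \sigma_R(w^s-w^{s'})\lesssim\eps\sqrt\ell\,\log(2R)
 \qquad\text{if }|s-s'|\le\ell\text{ and }1\le R\le\ell\le\eps^{-2}.\label{eq:key}
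\end{gather}
\end{lemma}

\begin{proof}
The functions $v,v_t,v_{tt}$ are bounded in $H^1$. Put $y=hv$, $G=y_{tt}-\Delta y$,
$g=\nabla h/h$ and $b=(h^2-a)/h$. By \eqref{eq:unit}, $|g|+|b|\lesssim\eps$. For
$\phi\in H^1$ and $\psi=\phi/h$ we have
\[
 h^2(v_{tt}\psi+\nabla v\cdot\nabla\psi)
 =y_{tt}\phi+\nabla y\cdot\nabla\phi-\nabla h\cdot\nabla(v\phi).
\]
We integrate and subtract $\int a(v_{tt}\psi+\nabla v\cdot\nabla\psi)=0$. This gives
\begin{equation}\label{eq:G}
 (G,\phi)=\int b\,(v_{tt}\phi+\nabla v\cdot\nabla\phi)+\nabla h\cdot\nabla(v\phi)
 -b\,(g\cdot\nabla v)\phi .
\end{equation}
In particular $\|G\|_{L^\infty H^{-1}}\lesssim\eps$.

Let $P=\beta(D)$, where $\beta$ is real, smooth, supported in $\An_8$ and equal to $1$
on $\An_4$. Define $w=\frac12P(y-i|D|^{-1}y_t)$. Then
\begin{equation}\label{eq:half}
 (\partial_t-i|D|)w=-\tfrac i2|D|^{-1}PG,
\end{equation}
which proves the second bound in \eqref{eq:easy}. The time frequencies of $y$ lie in
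$[\frac12,2]$. If $\tilde\chi\in C_c^\infty(\frac13,3)$ equals $1$ there, then $y-w$ is
obtained from $G$ by the space-time multiplier
\[
 \tilde\chi(k_0)\,\frac{1-\frac12\beta(k)(1+k_0/|k|)}{|k|^2-k_0^2}.
\]
The singularity at $|k|=k_0$ is removable, and the symbol and its $k_0$-derivatives are
$O(\langle k\rangle^{-2})$. The multiplier therefore maps $L^\infty H^{-1}$ to
$L^\infty H^1$, which proves the first bound.

By \eqref{eq:half} and translation, \eqref{eq:key} reduces to estimating
$\int_J(G,\phi)\,dt$, where $J$ is an interval of length at most $\ell$ and $\bar\phi$
is an $R$-atom centred at the origin. The times $|t|\le\sqrt R$ contribute
$O(\eps\sqrt R)$, so we may assume $|t|\ge\sqrt R$ on $J$. Now use the identities
\begin{align*}
 v_{tt}\phi+\nabla v\cdot\nabla\phi
 &=\partial_t(v_t\phi)+\bn v\cdot\nabla\phi-v_t\,\mathbf n\cdot\bn\phi,\\
 \nabla(v\phi)&=-\partial_t(\mathbf n\,v\phi)+\phi\,\bn v+v\,\bn\phi .
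\end{align*}
Since $b$, $h$ and $\mathbf n$ do not depend on $t\in J$, the time derivatives leave
only boundary terms in \eqref{eq:G}. Hence
\[
 \Big|\int_J(G,\phi)\,dt\Big|\lesssim\eps+\eps^2\ell+\eps\int_J\|\bn\phi\|_2\,dt
 +\eps\int_J\!\int|\bn v|\,(|\phi|+|\nabla\phi|)\,dx\,dt .
\]
The first two terms are $O(\eps\sqrt\ell)$. By \eqref{eq:atom}, the first integral is
$\lesssim\sqrt R\log(2\ell)\lesssim\sqrt\ell\log(2R)$. For the last integral we use
Cauchy--Schwarz, \eqref{eq:flux} and \eqref{eq:atom}. On $|t|\ge R$ we take $L=1$ and
get $O(\sqrt\ell)$. On each of the $O(\log(2R))$ dyadic pieces
$|t|\sim t_*\in[\sqrt R,R]$ we take $L=R/t_*$ and get $O(\sqrt{Lt_*})=O(\sqrt R)$.
\end{proof}

\subsection{From weak correlation to space-time bounds}

A free wave that correlates weakly with all atoms has a small $L^q$ norm. The following
quantitative form of this fact is proved in the appendix. What matters is that the
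exponent of $\sigma$ exceeds $2$.

\begin{proposition}\label{prop:inv}
Let $w=e^{it|D|}f$, where $\|f\|_2\le1$ and $\hat f$ is supported in $\An_8$. Let
$\ell\ge1$ and $0<\sigma\le1$, and suppose that $\sigma_R(w)\le\sigma\log(2R)$ for
$1\le R\le\ell$. If $0<\delta<q-4$ and $I$ is an interval of length $\ell$, then
\[
 \|w\|^q_{L^q(I\times\R^3)}\lesssim_{q,\delta}\sigma^{q-2-\delta}.
\]
\end{proposition}

\begin{theorem}[Strichartz estimates]\label{thm:str}
Let $0<\kappa\le\frac12$, $4<q\le r<\infty$ and $0<T\le1$. Then
\[
 \|e^{itA}f\|_{L^q([0,T];L^r(\R^3))}\lesssim T^{\frac{1-2\kappa}q}\|(1+A)^sf\|_2,
 \qquad s=\frac32-\frac3r-\frac{2\kappa}q .
\]
The constant depends only on $\kappa,q,r$ and a bound for $\|W\|_{C^\kappa(\R^3)}$.
\end{theorem}

For $\kappa=\frac12$ this is the scale-invariant exponent of the free equation. For
$\kappa<\frac12$, Proposition~\ref{prop:trap} shows that $s$ cannot be lowered.

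\begin{proof}
We first show that, in the setting of Lemma~\ref{lem:key} with $\eps^{-2}=2^n$,
\begin{equation}\label{eq:kin}
 \|v\|_{L^q([0,\eps^{-2}]\times\R^3)}\lesssim1 .
\end{equation}
Since $v$ is bounded, we may assume $q\le6$. For $0\le j\le n$ and $0\le t<2^n$ define
\[
 w_j(t)=w^{s_j(t)}(t),\qquad s_j(t)=2^j\lfloor2^{-j}t\rfloor .
\]
By \eqref{eq:easy} and the Sobolev embedding, $hv-w_0$ has $L^q$ norm
$O(\eps^{1-2/q})$. The function $w_n$ is a single free wave, so its $L^q$ norm is $O(1)$
by the classical Strichartz estimate.

On each dyadic interval of length $\ell=2^j$, the difference $w_j-w_{j+1}$ has the form
$w^s-w^{s'}$ with $|s-s'|\le\ell$. By \eqref{eq:key}, Proposition~\ref{prop:inv} applies
to a fixed multiple of it with $\sigma=\eps\sqrt\ell=2^{(j-n)/2}$. There are
$\sigma^{-2}$ such intervals, so
\[
 \|w_j-w_{j+1}\|_{L^q([0,2^n)\times\R^3)}^q\lesssim2^{-(n-j)(q-4-\delta)/2}.
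\]
Summing the norms over $j$ proves \eqref{eq:kin}.

We now rescale \eqref{eq:kin} with $\eps\sim N^{-\kappa}$, sum over intervals of length
$\sim N^{2\kappa-1}$, and use \eqref{eq:LP} to pass from $L^q_x$ to $L^r_x$. This gives
the first alternative in
\[
 \|e^{itA}f_N\|_{L^q([0,T];L^r)}
 \lesssim N^s\min\{N^{2\kappa-1}+T,\ TN^{2\kappa}\}^{1/q}\|f_N\|_2 .
\]
The second alternative, which also covers $N=1$, follows from \eqref{eq:LP} alone.
Distinguishing $N\ge1/T$ from $N<1/T$ shows that the minimum is at most
$2T^{1-2\kappa}$. We sum over $N$ using \eqref{eq:LP} and Minkowski's inequality.
\end{proof}

\section{Global solutions for the truncated equation}\label{sec:trunc}

Throughout this section $W\in C^\kappa(\R^d)$, $Z\in L^\infty$, and $p$ is admissible.
We call $(d,p)=(3,5)$, which requires $\kappa=\frac12$, the \emph{critical case}.

For $T\le1$, the solution of $\partial_t^2v+A^2v=F$ on $[0,T]$ satisfies
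\begin{equation}\label{eq:lin}
 \|\vec v\|_{L^\infty\E}+T^{-c}\|v\|_{L^pL^{2p}}
 \lesssim\|\vec v(0)\|_\E+\|F\|_{L^1L^2},
\end{equation}
where $c=0$ in the critical case and $c>0$ otherwise. Indeed, by Duhamel's formula and
Minkowski's inequality it suffices to take $F=0$, and there are three cases.
\begin{itemize}
\item If $d=2$ or $p\le3$, use the Sobolev embedding.
\item If $d=3$ and $3<p\le4$, decrease $\kappa$ if necessary so that
$1-\frac3p<\kappa<\frac12$. Theorem~\ref{thm:str} with $r=2p$ and $q$ close to $4$ then
has $s<1$.
\item If $d=3$ and $p>4$, decrease $\kappa$ to $\frac{p-3}4$. Theorem~\ref{thm:str} with
$(q,r)=(p,2p)$ then has $s=1$.
\end{itemize}

\begin{lemma}\label{lem:cone}
If $v$ is a weak solution of $\partial_t^2v+A^2v=Zv+F$ near $\overline B$, then
\begin{equation}\label{eq:cone}
 \|v\|_{\fC_B}\lesssim_B\|\vec v(0)\|_{\E(B)}+\|1_{\fC_B}F\|_{L^1L^2}.
\end{equation}
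If $v_1,v_2$ are solutions of \eqref{eq:trunc} near $\overline B$, then
$\|v_1-v_2\|_{\fC_B}\le C\|\vec v_1(0)-\vec v_2(0)\|_{\E(B)}$. The constant depends on
the solutions only through their $L^pL^{2p}$ norms in $\fC_B$.
\end{lemma}

\begin{proof}
Extend the data from $B$ to $\R^d$ and solve the linear equation with source
$1_{\fC_B}(Zv+F)$. By Lemma~\ref{lem:flux}(i), the result equals $v$ in $\fC_B$. Iterating
\eqref{eq:lin} and removing the term $Zv$ by Gronwall's inequality gives \eqref{eq:cone}.

For the second claim, apply \eqref{eq:cone} to $v_1-v_2$, where
$|F|\lesssim(|v_1|+|v_2|)^{p-1}|v_1-v_2|$. Divide time into finitely many intervals on
which the $L^pL^{2p}$ norms of $1_{\fC_B}v_1$ and $1_{\fC_B}v_2$ are small. By H\"older's
inequality, the contribution of each interval in turn is absorbed by the left side.
\end{proof}

In the critical case we perturb around the equation without noise, in the spirit of
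\cite{TVZ}. This requires the linear flows
$S_W(t)(f,g)=\cos(tA)f+A^{-1}\sin(tA)g$ to converge in operator norm.

\begin{lemma}\label{lem:close}
Let $d=3$. As $\eta=\|W\|_{C^{1/2}}\to0$, we have $S_W-S_0\to0$ in the norm of operators
from $\E$ to $L^5([0,1];L^{10})$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:str}, the operators are uniformly bounded into $L^{9/2}L^{54/5}$. By
interpolation it suffices to prove convergence in $L^\infty L^6$. Let
$\|(f,g)\|_\E\le1$. Decompose each flow dyadically with respect to its own operator, $A$
or $|D|$, and let $d_N$ be the difference of the two pieces at frequency $N$. By
\eqref{eq:LP},
\[
 N\|d_N(t)\|_2+N^{-1/2}\|d_N(t)\|_\infty\lesssim c_N,\qquad\sum c_N^2\le1 .
\]
We claim that $\|d_N(t)\|_6=o(1)$, uniformly in $N$, $t\le1$ and the data. Given the
claim, H\"older's inequality shows that
$e_N=N^{1/4}\|d_N(t)\|_4+N^{-1/4}\|d_N(t)\|_{12}$ is both $O(c_N)$ and $o(1)$. Since
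$(L^4,L^{12})_{1/2,6}=L^6$, we conclude that
$\|\sum d_N(t)\|_6^6\lesssim\sum e_N^6=o(1)$.

To prove the claim, note that $a=1+O(\eta)$. The weak formulations show that
$(1+A^2)^{-1}g$ and $A^2(1+A^2)^{-1}f$ differ in $L^2$ from their counterparts for $W=0$
by $O(\eta\|g\|_2)$ and $O(\eta\|\nabla f\|_2)$. Approximation by polynomials in the
resolvent gives
\[
 \|\Phi(A)-\Phi(|D|)\|_{L^2\to L^2}=o(1)
\]
uniformly for $\Phi$ in a compact subset of $C_0([0,\infty))$. This settles $N=1$. Only
$\|W\|_\infty$ was used, so these bounds persist after rescaling.

For $N\ge2$, rescale to frequency $1$, preserving $\|\nabla f\|_2$, $\|g\|_2$ and the
$L^6$ norm. Now $t\le N$, and \eqref{eq:unit} holds with $\eps=\eta N^{-1/2}$. The two
pieces are $\sum_\pm e^{\pm itA}f_\pm$ and $\sum_\pm e^{\pm it|D|}f^0_\pm$, where
$f_\pm=\frac12\chi(A)(f\mp iA^{-1}g)$ and $f^0_\pm$ is defined likewise with $|D|$. The
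preceding paragraph gives $\|f_\pm-f^0_\pm\|_2=o(1)$.

Apply Lemma~\ref{lem:key} to $f_+$. Since $h=1+O(\eta)$, the difference
$e^{itA}f_+-w(t)$ is $O(\eta)$ in $L^2\cap L^6$. By \eqref{eq:key} with $R=1$ and
$\ell=N$, the difference $w(t)-e^{it|D|}w(0)$ is $O(\eta)$ in $L^\infty$, hence
$O(\eta^{2/3})$ in $L^6$. Finally, $e^{it|D|}(w(0)-f_+^0)$ is $o(1)$ in $L^2$, hence in
$L^6$ by Bernstein's inequality. The other sign follows by complex conjugation.
\end{proof}

\begin{theorem}\label{thm:trunc}
For compactly supported data in $\E$, equation \eqref{eq:trunc} has a global solution.
Its norms in $C([0,T];\E)$ and $L^p([0,T];L^{2p})$ are bounded uniformly over bounded
sets of data supported in a fixed ball.
\end{theorem}

\begin{proof}
By \eqref{eq:lin}, the usual contraction in $C_t\E\cap L^pL^{2p}$ gives a local
solution, which continues as long as its $L^pL^{2p}$ norm is finite. The source is in
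$L^1L^2$, which justifies the energy identity
\[
 \frac d{dt}\int a\Big(v_t^2+|\nabla v|^2+v^2+\frac2{p+1}e^{(p-1)W}|v|^{p+1}\Big)
 =2\int a(1+Z)vv_t .
\]
Gronwall's inequality bounds $\|\vec v(t)\|_\E$, for $t\le T$ in the interval of
existence, by a constant $E$. Outside the critical case, $c>0$ in \eqref{eq:lin}. The
local existence time then depends only on $E$, and the proof is complete.

In the critical case, suppose first that $\eta=\|W\|_{C^{1/2}}+\|Z\|_\infty$ is small
in terms of $E$, and write $X_t=L^5([0,t];L^{10})$. By \cite{BG}, the equation
$\partial_t^2v^0-\Delta v^0=-(v^0)^5$ with the same data has a global solution with
$\|v^0\|_{L^5L^{10}}\le\Lambda(E)$. As long as $t\le1$ and
$\|v\|_{X_t}\le\Lambda(E)+1$, Duhamel's formula and Lemma~\ref{lem:close} give
\[
 \|v-v^0\|_{X_t}\le o(1)+C\int_0^t(\|v\|_{10}+\|v^0\|_{10})^4\|v-v^0\|_{10}\,ds
 \qquad(\eta\to0).
\]
Subdividing time as in Lemma~\ref{lem:cone} yields $\|v-v^0\|_{X_t}=o(1)$. By continuity
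in $t$, the solution exists on $[0,1]$ and $\|v\|_{X_1}\le\Lambda(E)+1$.

For general $W$ and $Z$, fix $(t_0,x_0)$ and consider
\[
 e^{W(x_0)}\rho^{1/2}\,v(t_0+\rho t,x_0+\rho x).
\]
This solves \eqref{eq:trunc} with coefficients $W(x_0+\rho\,\cdot)-W(x_0)$ and
$\rho^2Z(x_0+\rho\,\cdot)$. Multiply the coefficients and the data by a fixed cutoff
equal to $1$ on $B(0,3)$. The new coefficients have size $O(\rho^{1/2})$, and the new
data have norm $O(E)$ because $\dot H^1\subset L^6$. For small $\rho=\rho(E)$ the
previous paragraph applies. By Lemma~\ref{lem:cone}, the cutoff does not change the
solution in $\fC_{B(0,2)}$. Thus the $L^5L^{10}$ norm of $v$ on
$[t_0,t_0+\rho]\times B(x_0,\rho)$, within its interval of existence, is at most $C(E)$.
Lemma~\ref{lem:cone} also shows that $v$ has bounded support for $t\le T$. A bounded
number of these cylinders covers that support, which excludes blow-up and gives the
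uniform bound.
\end{proof}

\section{Noises that trap waves}\label{sec:trap}

Let $d=3$. We construct a weight of size $\eps$ in which a pulse refocuses about once
every $\eps^{-2}$ periods, for a very long time. Single trapped modes for H\"older
coefficients appear in \cite{CZ}, and potentials with prescribed embedded eigenvalues in
\cite{N,Si}. We need to trap nearly $\eps^{-2}$ frequencies from one arithmetic
progression at the same time, with control of the weight in $L^\infty$. This is possible
when the frequencies form a $\Lambda(\nu)$ set.

\begin{lemma}\label{lem:res}
Let $L=2^n$, and let $S\subset\{L+1,\dots,2L\}$ have $M\ge1$ elements and satisfy
\begin{equation}\label{eq:Lambda}
 \|c\|_{\ell^2}\le\Lambda\int_0^1\Big|\sum_{j\in S}c_je^{2\pi ijs}\Big|\,ds
 \qquad\text{for all }c\in\ell^2(S).
\end{equation}
If $n$ is large in terms of $\Lambda$, there is a Lipschitz function $W$, supported in
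$B(0,2n^7L)$, with $\|W\|_\infty+\|\nabla W\|_\infty\le\sqrt M/L$ and the following
property. For at least $M/2$ of the numbers $k\in\frac\pi LS$ there is a real
$e_k\in\mathcal D(A^2)$, supported in the same ball, such that
\[
 e_k(x)=\frac{\sin k|x|}{|x|}\ \ (|x|\le L),\qquad\|e_k\|_2^2\lesssim_\Lambda n^7L,\qquad
 \|(A^2-k^2)e_k\|_2\lesssim_\Lambda e^{-n^2}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: a control problem.} For a bounded real function $V$ on $[0,\infty)$ and
$k\in\frac\pi LS$, consider
\begin{equation}\label{eq:ode}
 z_k'(r)=-V(r)e^{-2ikr}\,\overline{z_k(r)},\qquad z_k(0)=1 .
\end{equation}
The solution never vanishes. Put $Q(r)=\int_0^rV$, $X_k(I)=\int_IVe^{-2ikr}dr$ and
$\gamma=n^{-5}$. We take $V=0$ outside the blocks $I_l=[lL,(l+1)L]$, $1\le l\le n^7$. On
these blocks we choose $V$ successively so that, for all $k$,
\begin{equation}\label{eq:control}
 X_k(I_l)=\gamma\,z_k(lL)\big/\,\overline{z_k(lL)},\qquad\int_{I_l}V=0,\qquad
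 |V|+|Q|\lesssim\gamma\sqrt M/L .
\end{equation}
The first condition prescribes the Fourier coefficients of $V|_{I_l}$ with indices in
$S$, each of modulus $\gamma/L$. By \eqref{eq:Lambda} and the Hahn--Banach theorem, some
complex function bounded by $\Lambda\gamma\sqrt M/L$ has these coefficients. Apply to it
the Fourier multiplier $\psi(j/L)$, where $\psi\in C_c^\infty(\frac12,3)$ equals $1$ on
$[1,2]$, and take twice the real part. This gives \eqref{eq:control}, since the
multipliers $\psi(j/L)$ and $\psi(j/L)L/j$ are uniformly bounded on $L^\infty$.

\emph{Step 2: half of the amplitudes decay.} We control the higher order terms by a
dyadic argument in the spirit of \cite{CK}. Write the real-linear transfer map of
\eqref{eq:ode} across an interval $I$ as
\[
 T_Iz=z-X_k(I)\bar z+E_Iz .
\]
Let $\beta_{k,l}$ be the sum of $|X_k(I)|^2$ over the dyadic subintervals of $I_l$ of
length at least $1$, plus the sum of $\|E_I\|$ over those of length $1$. Bessel's
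inequality gives $\sum_k|X_k(I)|^2\le L\int_IV^2$, and $\|E_I\|\le\|V\|_\infty^2$ when
$|I|=1$. Hence $\sum_k\beta_{k,l}\lesssim n\gamma^2M$. It follows that at least half of
the $k$ satisfy
\[
 \sum_l\beta_{k,l}\lesssim n^8\gamma^2=n^{-2}.
\]
Fix such a $k$. If $I_-$ and $I_+$ are the halves of $I$, then
$E_I=E_{I_+}+E_{I_-}+(T_{I_+}-1)(T_{I_-}-1)$. Let $s_j$ and $x_j$ be the sums of
$\|E_I\|$ and of $|X_k(I)|^2$ over the dyadic subintervals of $I_l$ of length $2^j$. Then
$s_{j+1}\le s_j+s_j^2+x_j$, and by induction
\[
 s_j\le\beta_{k,l}+4n\beta_{k,l}^2\le2\beta_{k,l}\qquad(0\le j\le n).
\]
Together with \eqref{eq:control}, this gives
$|z_k((l+1)L)|\le(1-\gamma+2\beta_{k,l})|z_k(lL)|$. So $z_k$ is bounded at the ends of
the blocks, and $|z_k(r)|\lesssim e^{-n^2}$ for $r\ge r_*=(n^7+1)L$.

An initial segment of a block consists of at most $n$ dyadic intervals, on each of which
$\|T_I-1\|\lesssim1/n$, and one interval of length at most $1$. Therefore
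$|z_k|\lesssim1$ everywhere.

\emph{Step 3: the weight and the modes.} Define real functions $y_k,\tilde y_k,y_0$ by
\[
 \tilde y_k+iy_k=e^{ikr}z_k,\qquad y_0(r)=e^{Q(r)}\int_0^re^{-2Q}.
\]
They satisfy $y_k'=Vy_k+k\tilde y_k$, $\tilde y_k'=-V\tilde y_k-ky_k$ and
$y_0'=Vy_0+e^{-Q}$. Thus $e_k=y_k/y_0$ satisfies
\[
 y_0^2e_k'=k\tilde y_ky_0-y_ke^{-Q},\qquad(y_0^2e_k')'=-k^2y_0^2e_k .
\]
With $W=\log(y_0/r)$ and $r=|x|$, this is the equation $A^2e_k=k^2e_k$. We have $W=0$
for $r\le L$, and $|W|+|W'|\lesssim\gamma\sqrt M/L$ by \eqref{eq:control}. Moreover,
$|e_k|+|e_k'|\lesssim|z_k|/r$ for $r\ge1$. It remains to cut off $e_k$ smoothly in
$[r_*,r_*+1]$ and $W$ in $[r_*+2,r_*+3]$. The factor $\gamma$ absorbs the constant in
the bound for $W$.
\end{proof}

\begin{proposition}\label{prop:trap}
Let $0<\kappa<\frac12$. There is a compactly supported $W\in C^\kappa(\R^3)$ with two
sequences of pairs $(N,f)$, where $N\to\infty$ and $f\in\mathcal D(A^2)$ is real and
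supported in $B_0=B(0,\frac12)$, such that the following holds. For $0\le s\le2$ we have
$\|(1+A)^sf\|_2\le N^{s+o(1)}$. For $q,r\ge2$ and $0<T\le1$ we have
\begin{equation}\label{eq:lower}
 \|\cos(tA)f\|_{L^q([0,T];L^r(B_0))}\ge
 \begin{cases}
 N^{\frac32-\frac3r-\frac{2\kappa}q-o(1)}&\text{along the first sequence,}\\
 N^{\frac32-\frac3r-\frac\kappa2-o(1)}&\text{along the second.}
 \end{cases}
\end{equation}
\end{proposition}

\begin{proof}
Bourgain \cite{B} proved that, for $\nu>2$, any $L$ characters contain a subset of size
$\gtrsim L^{2/\nu}$ on whose span the $L^\nu$ norm is at most $C_\nu$ times the $L^2$
norm. H\"older's inequality then gives \eqref{eq:Lambda} with $\Lambda=\Lambda(\nu)$. For
the first sequence we use these sets. We let $\nu\downarrow2$, and let $L\to\infty$ so
fast that $M=L^{1-o(1)}$ and all constants depending on $\Lambda$ are $L^{o(1)}$. For the
second sequence we take $M=1$.

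In both cases put $N=(L/\sqrt M)^{1/\kappa}$. The weights $W(N(x-x_0))$ obtained from
Lemma~\ref{lem:res} are bounded in $C^\kappa$. The radii $2n^7L/N$ of their supports
tend to zero because $\kappa<\frac12$. After passing to subsequences, we choose the
centres $x_0$ so that all these balls are disjoint and lie in $B_0$. The sum of the
weights is then in $C^\kappa$; this is our $W$. Set
\[
 f=N^{3/2}(ML)^{-1/2}\sum_ke_k(N(\cdot-x_0)).
\]
The summands are eigenfunctions of $A^2$ with eigenvalues $N^2k^2$, up to errors
$O(N^{-\infty})$ in $L^2$. Since the $k$ are $\pi/L$-separated, the summands are also
orthogonal up to such errors. Hence $\|f\|_2+N^{-2}\|A^2f\|_2\le N^{o(1)}$, which gives
the upper bounds by interpolation.

Up to $O(N^{-\infty})$ in $L^2$, the operator $\cos(tA)$ multiplies each summand by
$\cos(Nkt)$. Whenever all these cosines are at least $\frac12$, the resulting sum is
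$\gtrsim N^{3/2}(M/L)^{1/2}$ on $B(x_0,c/N)$. At such times
\[
 \|\cos(tA)f\|_{L^r(B_0)}\gtrsim N^{\frac32-\frac3r}(M/L)^{1/2}.
\]
For the first sequence, this applies when $Nt$ is within a small constant of
$2L\mathbb Z$. These times have measure $\gtrsim T/L$, and $L=N^{2\kappa+o(1)}$. For the
second sequence it applies on a fixed proportion of $[0,T]$, and $L=N^\kappa$.
\end{proof}

\section{The equation on the whole space}\label{sec:final}

We can now remove the truncation. Let $v_{\rm lin}$ denote the solution with the same
data as $v$ when the nonlinear term is omitted.

\begin{theorem}[Global well-posedness with unit speed of propagation]\label{thm:main}
Let $d\in\{2,3\}$, let $(W,Y)$ be a noise of order $\kappa\in(0,\frac12]$, and let $p>1$.
If $d=3$, assume that
\[
 p\le3+4\kappa\qquad\text{and}\qquad p<\frac3{1-\kappa}.
\]
Then for all $(u_0,u_1)\in e^WH^1_{\rm loc}\times L^2_{\rm loc}$, equation
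\eqref{eq:main} has a unique solution $u=e^Wv$ on $\R_+\times\R^d$. For every ball $B$
and every $E>0$ there is $C$ such that solutions whose data have norm at most $E$ in
$\E(B)$ satisfy
\begin{align}
 \|v_1-v_2\|_{\fC_B}&\le C\|\vec v_1(0)-\vec v_2(0)\|_{\E(B)},\label{eq:lip}\\
 \|v-v_{\rm lin}\|_{\fC_B}&\le C\|\vec v(0)\|_{\E(B)}^p.\label{eq:picard}
\end{align}
In particular, for white noise on $\R^3$ this holds almost surely for all $1<p<5$.
\end{theorem}

\begin{proof}
The assumption on $p$ is equivalent to \eqref{eq:adm}. Given $B$, apply
Lemma~\ref{lem:normal} to $2B$; this changes the norms only by constants. Extend the data
from $B$ to data supported in $2B$ with comparable norm. Theorem~\ref{thm:trunc} then
provides a solution of \eqref{eq:main} on $\R_+\times2B$ whose $L^pL^{2p}$ norm in
$\fC_B$ is at most $C(B,E)$.

By Lemma~\ref{lem:cone}, any two solutions near $\overline B$ with the same data in $B$
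agree in $\fC_B$. This proves uniqueness. It also shows that the solutions constructed
for $B=B(0,R)$ fit together as $R\to\infty$, and it gives \eqref{eq:lip}. The same
construction defines $v_{\rm lin}$. Finally, \eqref{eq:picard} follows from
\eqref{eq:cone} applied to $v-v_{\rm lin}$ and from \eqref{eq:lip} with $v_2=0$.
\end{proof}

\begin{theorem}[Optimality of the power]\label{thm:sharp}
Let $d=3$ and $0<\kappa<\frac12$. There is a compactly supported $W\in C^\kappa$ such that
the following holds for the noise $(W,0)$, every $0<T\le1$, and $B=B(0,2)$.
\begin{enumerate}
\item[(i)] If $\min\{3+4\kappa,\frac3{1-\kappa}\}<p\le5$, there is no $C$ such that all
sufficiently small data in $\E$ admit a solution with
\[
 \|v\|_{L^p([0,T];L^{2p}(B))}\le C\|\vec v(0)\|_\E .
\]
Thus \eqref{eq:lip} fails.
\item[(ii)] If $3+4\kappa<p\le5$, there is no $C$ such that all sufficiently small data
in $\E$ admit a weak solution with
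\[
 \sup_{0\le t\le T}\|\vec v(t)-\vec v_{\rm lin}(t)\|_{\E(B)}\le C\|\vec v(0)\|_\E^p .
\]
Thus \eqref{eq:picard} fails even in the energy norm alone.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $W$ and $f$ from Proposition~\ref{prop:trap} and put $v^0=\cos(tA)f$. Suppose that
such a $C$ exists, and let $v^\lambda$ be a corresponding solution with data
$(\lambda f,0)$. We first let $\lambda\to0$ with $f$ fixed.

(i) The function $v^\lambda/\lambda-v^0$ has zero data, and its source is
$O(\lambda^{p-1})$ in $L^1L^2(B)$. The energy part of \eqref{eq:cone} does not use
admissibility, so this function tends to zero in $L^2([0,T]\times B_0)$. Fatou's lemma
gives
\[
 \|v^0\|_{L^p([0,T];L^{2p}(B_0))}\le C\|f\|_{H^1}\le N^{1+o(1)}.
\]
By \eqref{eq:lower}, the first sequence forces $p\le3+4\kappa$ and the second forces
$p\le3/(1-\kappa)$. This is a contradiction.

(ii) Let $\phi=v^\lambda-\lambda v^0$. By Lemma~\ref{lem:flux}(i), $v^0$ is supported in
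$\{|x|\le\frac32\}$ for $t\le1$. It belongs to $C^1H^1\cap C^2L^2$, so we may test the
equation for $\phi$ with it:
\[
 \int_0^T\!\!\int e^{(p+1)W}|v^\lambda|^{p-1}v^\lambda\,v^0
 =\int a\,(\phi\,v^0_t-\phi_t\,v^0)\Big|_{t=T}.
\]
We have $v^0_t=-A\sin(tA)f$. After inserting a cutoff in front of $\phi$ and moving $A$
onto it, the right side is bounded by a constant times
\[
 \|\vec\phi(T)\|_{\E(B)}\|f\|_2\le C\lambda^p\|f\|_{H^1}^p\|f\|_2 .
\]
By assumption, $v^\lambda/\lambda\to v^0$ in
$L^\infty H^1(B)\subset L^\infty L^{p+1}(B)$. Dividing by $\lambda^p$, passing to the
limit, and using \eqref{eq:lower} along the first sequence, we obtain
\[
 N^{\frac32(p+1)-3-2\kappa-o(1)}\le\|v^0\|^{p+1}_{L^{p+1}([0,T]\times\R^3)}
 \le N^{p+o(1)}.
\]
This forces $p\le3+4\kappa$, a contradiction.
\end{proof}

\begin{remark}\label{rem:limits}
For $\frac14<\kappa\le\frac12$ and $p\le5$, the two theorems give the exact condition
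$p\le3+4\kappa$, endpoint included. The restriction $\kappa>\frac14$ is natural for
fractional Gaussian noise on $\R^3$. If $X=(1-\Delta)^{-1}\xi$ has H\"older exponent
$\kappa$, the Wick square of $\nabla X$ has covariance of order $|x|^{4\kappa-4}$, which
is locally integrable only in that range.

For $\kappa\le\frac14$ we do not decide the endpoint $p=3/(1-\kappa)$. For
$3/(1-\kappa)<p\le3+4\kappa$ we show only that the $L^pL^{2p}$ bound fails, so a theory
based on another auxiliary norm remains possible there. Theorem~\ref{thm:sharp} concerns
estimates and does not assert non-uniqueness. Its example is deterministic, so it does
not limit what holds almost surely for a particular random noise. The quintic equation
with white noise, for which $W$ just fails to be $C^{1/2}$, is covered by neither theorem.
\end{remark}

\appendix
\section{Appendix: An inverse estimate for free waves}

We use the cone decoupling theorem of Bourgain and Demeter \cite[Theorem 1.2]{BD} in
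$\R^{1+3}$, in its Lorentz-rescaled form. Let $K\ge1$ and $0<\alpha\le1$, and let $\tau'$
range over $\alpha/K$-separated directions in a cap of radius $O(\alpha)$. Suppose that
the space-time Fourier transform of $F_{\tau'}$ is supported where
\begin{equation}\label{eq:plank}
 |k|\sim1,\qquad\big|k/|k|-\tau'\big|\lesssim\alpha/K,\qquad
 \big|k_0-|k|\big|\lesssim(\alpha/K)^2 .
\end{equation}
Then for every $\delta>0$,
\begin{equation}\label{eq:BD}
 \Big\|\sum F_{\tau'}\Big\|_4^4\lesssim_\delta
 K^\delta\Big(\sum\|F_{\tau'}\|_4^2\Big)^2 .
\end{equation}

The next lemma is a form of refined decoupling; see \cite{GIOW,GMW} for the paraboloid
and the parabola, and \cite{Gan} for cones. We prove the version that we need. Fix
$\eta\in\mathcal S(\R^4)$ with $|\eta|\ge1$ on $B(0,3)$ and $\hat\eta$ supported in
$B(0,\frac1{100})$.

\begin{lemma}\label{lem:dec}
Let $w=e^{it|D|}f$ with $\hat f$ supported in $\An_8$. Let $R\ge1$, $z_0\in\R^4$ and
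$F=\eta((\cdot-z_0)/R)\,w$. Then for every $\delta>0$,
\[
 \|F\|_4^4\lesssim_\delta R^{\delta-1}\,\sigma_R(w)^2\,\|F\|_2^2 .
\]
\end{lemma}

\begin{proof}
Fix an integer $J\ge8/\delta$, on which constants may depend, and put $K=R^{1/(2J)}$.
For $0\le j\le J$ choose a maximal $K^{-j}$-separated set $\Omega_j\subset S^2$. Give each
point of $\Omega_{j+1}$ a parent in $\Omega_j$ within distance $K^{-j}$. For
$\tau\in\Omega_j$ and $z=(t,x)$ define the norm
\[
 |z|_\tau=|t+x\cdot\tau|+K^{-j}|x+t\tau|+K^{-2j}|t| .
\]
Replacing $\tau$ by a unit vector within $O(K^{-j})$ of it gives an equivalent norm.
Hence $|z|_\theta\lesssim|z|_\tau$ whenever $\theta\in\Omega_J$ descends from $\tau$.

Let $(\chi_\theta)_{\theta\in\Omega_J}$ be a smooth nonnegative partition of unity,
homogeneous of degree $0$ and adapted to caps of radius $2R^{-1/2}$. Put
\[
 F_\theta=\chi_\theta(D)F,\qquad
 \mu_\theta(z)=\sup_y|F_\theta(y)|^2(1+K^{-2}|y-z|_\theta)^{-4}.
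\]
Let $F_\tau$ and $\mu_\tau$ be the sums over the descendants $\theta$ of $\tau$. We omit
any $\tau$ with $\mu_\tau\equiv0$, since then $F_\tau=0$. The weights vary slowly:
\begin{equation}\label{eq:slow}
 \mu_\tau(z)\lesssim\mu_\tau(z')(1+K^{-2}|z-z'|_\tau)^4 .
\end{equation}

\emph{Step 1: iteration of decoupling.} Fix $\tau\in\Omega_j$ with $j<J$, and put
$\alpha=K^{-j}$. Cover $\R^4$ by a boundedly overlapping lattice of $|\cdot|_\tau$-balls
$Q$ of radius $K^2$, with centres $z_Q$. Choose Schwartz functions $\eta_Q$ adapted to
$Q$, with $|\eta_Q|\ge1$ on $Q$ and Fourier support in a small multiple of the polar
body of $Q-z_Q$. That body consists of the vectors
\[
 K^{-2}\big(\lambda_1(1,\tau)+\alpha(e\cdot\tau,e)+\lambda_2\alpha^2(1,0)\big),
 \qquad|\lambda_1|,|\lambda_2|,|e|\le1 .
\]
Consequently $\eta_QF_{\tau'}$ satisfies \eqref{eq:plank} for each child $\tau'$ of
$\tau$. By \eqref{eq:BD} and Cauchy--Schwarz,
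\[
 \int_Q|F_\tau|^4\lesssim K^\delta\mu_\tau(z_Q)
 \sum_{\tau'}\frac{\|\eta_QF_{\tau'}\|_4^4}{\mu_{\tau'}(z_Q)} .
\]
Divide by $\mu_\tau(z_Q)$, sum over $Q$, and use \eqref{eq:slow} together with
$|z|_{\tau'}\lesssim|z|_\tau$. This gives
\[
 \int\frac{|F_\tau|^4}{\mu_\tau}\lesssim
 K^\delta\sum_{\tau'}\int\frac{|F_{\tau'}|^4}{\mu_{\tau'}} .
\]
We iterate $J$ times. Since $|F_\theta|^2\le\mu_\theta$ and
$\sum\|F_\theta\|_2^2\le\|F\|_2^2$, we obtain
\begin{equation}\label{eq:iter}
 \|F\|_4^4\lesssim R^{\delta/2}\Big\|\sum_\theta\mu_\theta\Big\|_\infty\|F\|_2^2 .
\end{equation}

\emph{Step 2: atoms control the weight.} By translation it suffices to estimate
$\sum\mu_\theta(0)$. Choose arbitrary points $y_\theta=(t_\theta,x_\theta)$ and put
$\Phi_\theta(k)=x_\theta\cdot k+t_\theta|k|$. Then
$F_\theta(y_\theta)=\int e^{i\Phi_\theta}m_\theta\hat f\,dk$, where $m_\theta$ is an
integral of the translates $\chi_\theta(k+\zeta/R)$, $|\zeta|\le\frac1{100}$, against a
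measure of bounded total variation. On $\An_{16}$, the $m_\theta$ are supported in
boundedly overlapping sectors of volume $O(R^{-1})$. On these sectors,
\[
 |m_\theta|+|k\cdot\nabla m_\theta|+\frac{|\nabla m_\theta|}{\sqrt R}
 +\frac{|\nabla^2m_\theta|}R\lesssim1,\qquad
 |k\cdot\nabla\Phi_\theta|+\frac{|\nabla\Phi_\theta|}{\sqrt R}
 +\frac{|\nabla^2\Phi_\theta|}R\lesssim|y_\theta|_\theta .
\]
Let $\tilde\beta\in C_c^\infty(\An_{16})$ be real and equal to $1$ on $\An_8$. If
$\sum|c_\theta|^2=1$, these bounds show that the complex conjugate of
\[
 \sqrt R\,\tilde\beta\sum_\theta c_\theta(1+|y_\theta|_\theta)^{-2}
 e^{i\Phi_\theta}m_\theta
\]
is the Fourier transform, at time $0$, of a bounded multiple of an $R$-atom. Taking
suprema over $(c_\theta)$ and $(y_\theta)$ gives
$\sum\mu_\theta(0)\lesssim K^8R^{-1}\sigma_R(w)^2$. Since $K^8\le R^{\delta/2}$, the
lemma follows from \eqref{eq:iter}.
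\end{proof}

We remove the factor $R^\delta$ by Tao's sparse covering argument \cite{T}.

\begin{proof}[Proof of Proposition~\ref{prop:inv}]
Let $U=\{z\in I\times\R^3:|w(z)|>\lambda\}$. Since $\|w\|_\infty\lesssim\sigma$, it
suffices to prove
\begin{equation}\label{eq:level}
 |U|\lesssim\sigma^2\lambda^{-4-\delta}\qquad(0<\lambda\lesssim1)
\end{equation}
and to integrate against $\lambda^{q-1}d\lambda$ over $\lambda\lesssim\sigma$.

Let $\mathcal Z$ be a maximal $1$-separated subset of $U$. Since
$\|w\|_{L^4(\R^4)}+\|\nabla_{t,x}w\|_\infty\lesssim1$, we have
$\#\mathcal Z\le R_0:=C\lambda^{-8}$, and we may assume $R_0\ge10$. Put $R_{j+1}=R_j^5$
and fix a large integer $n$. For a given radius $R$ define
\[
 T_zf=R^{-1/2}\eta((\cdot-z)/R)\,e^{it|D|}\tilde\beta(D)f .
\]
If $1\le R\le\min(\ell,R_n)$, Lemma~\ref{lem:dec} gives, for every $\delta'>0$,
\begin{equation}\label{eq:ball}
 \lambda^4|U\cap B(z,3R)|\lesssim R_n^{\delta'}\sigma^2\|T_zf\|_2^2 .
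\end{equation}
If $\ell\le R_n$, take $R=\ell$ and let $z$ range over $\{t_I\}\times\ell\mathbb Z^3$ with
$t_I\in I$. These balls cover $U$, and $\sum_z\|T_zf\|_2^2\lesssim1$ by conservation of
the $L^2$ norm.

Now suppose $\ell>R_n$. To each $z\in\mathcal Z$ assign the least $j\ge0$ such that
\[
 \#(\mathcal Z\cap B(z,R_{j+1}))\le R_0^{(j+1)/n}.
\]
Then $j<n$ and $\#(\mathcal Z\cap B(z,R_j))\ge R_0^{j/n}$. Let $\mathcal Z_j$ be a maximal
$2R_j$-separated subset of the points assigned to $j$. The balls $B(z,3R_j)$, with
$z\in\mathcal Z_j$ and $j<n$, cover $U$. By counting, each $z\in\mathcal Z_j$ has at most
$R_0^{1/n}$ points of $\mathcal Z_j$ within distance $R_{j+1}/2$.

Take $R=R_j$. The operators $T_z$ are uniformly bounded, and the kernel of
$e^{it|D|}\tilde\beta(D)^2$ is $O(\langle(t,x)\rangle^{-1})$. Estimating the
Hilbert--Schmidt norm therefore gives
\[
 \|T_zT_{z'}^*\|\lesssim R^3/|z-z'|\lesssim R^{-2}\qquad\text{if }|z-z'|\ge R^5/2 .
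\]
Since $\#\mathcal Z_j\le R$, Schur's test yields
$\sum_{z\in\mathcal Z_j}\|T_zf\|_2^2\lesssim R_0^{1/n}$.

In both cases, summing \eqref{eq:ball} gives
$\lambda^4|U|\lesssim_{n,\delta'}\sigma^2R_0^{5^n\delta'+1/n}$. Choosing first $n$ large
and then $\delta'$ small proves \eqref{eq:level}.
\end{proof}

\end{document}
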